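\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The chord arc bound for embedded minimal disks]
{A short proof of the chord arc bound for embedded minimal disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

This paper gives a short proof of the chord arc bound with which
Colding and Minicozzi settled the Calabi--Yau conjectures for
embedded minimal disks. Their proof describes the disk as a double
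spiral staircase and then measures distances along the axis of the
staircase. We replace that description by a covering argument.

In 1965 Calabi, \cite{Ca}, conjectured that a complete minimal
surface in $\RR^3$ is unbounded and, unless it is flat, does not
even fit in a slab. Jorge and Xavier, \cite{JXa}, and
Nadirashvili, \cite{Na}, found immersed counterexamples. There are
none among embedded disks, because of the main theorem of
\cite{CY}:

\begin{Thm} \label{t:main}
There is a constant $C>0$ with the following property. Let
$\Sigma\subset\RR^3$ be an embedded minimal disk containing the
intrinsic ball $\cB_{2R}=\cB_{2R}(0)\subset
\Sigma\setminus\partial\Sigma$. If $0<r_0<R$ and
$\sup_{\cB_{r_0}}|A|^2>r_0^{-2}$, then every $x\in\cB_R$ satisfies
\begin{equation} \label{e:main}
   C\,\dist_\Sigma(x,0)<|x|+r_0\, .
\end{equation}
\end{Thm}

Helicoids of small pitch show that the term $r_0$ is needed. If
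$\Sigma$ is complete and not flat, then for a suitable $r_0$ the
bound holds at every $x$. This gives:

\begin{Cor}
Every complete embedded minimal disk in $\RR^3$ is proper.
\end{Cor}

We will deduce Theorem \ref{t:main} from two earlier theorems on
disks with boundary in a sphere. These are the one-sided curvature
estimate of \cite{CM4} and the existence of a multi-valued graph
around a point of large curvature, \cite{CM2}; see Theorems
\ref{t:one} and \ref{t:mv} below. Both are deep, they rest on the
series \cite{CM1}--\cite{CM4}, and we do not reprove them. Both
are also inputs to \cite{CY}, and neither bounds intrinsic
distances. Beyond them we use only the standard facts collected in
Appendix \ref{s:app}.

The argument in \cite{CY} calls on several further results: the
lamination theorem of \cite{CM4}, the existence of new blow up
points above and below a given one, the theorem that there are
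exactly two spirals, and estimates for $1/2$-stable surfaces. We
invoke none of these, and we use no result of \cite{CY}.

\vskip2mm
The proof has three steps. In the first two, the boundary of the
disk is far away in $\RR^3$.
\begin{enumerate}
\item
Assign a scale $\sigma$ to each height. Outside a tube of radius
$3\sigma$ the disk is almost horizontal, so it can be pushed into
the tube along short paths. We call the part of the disk in the
tube the \emph{core}.
\item
Show that different sheets of the core stay a fixed fraction of
$\sigma$ apart. The core is then covered by sets whose intrinsic
diameters have a bounded sum. This bounds the diameter of any
connected subset.
\item
Remove the assumption on the boundary by one blow up argument.
\end{enumerate}
We never need to know that the disk spirals, or that the curvature
is large all along the tube.

\vskip2mm
The closest earlier work is \cite{CY} itself. The reduction in
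Section \ref{s:1} comes from there, as does the use of a cone
condition to sum scales. So does the idea of step (3), that two
close sheets continue together and become stable. Related
compactness arguments were used by Meeks and Rosenberg,
\cite{MeRo}, and by Meeks and Tinaglia, \cite{MeT1}, \cite{MeT2},
who extended the bound to constant mean curvature by way of a
lamination theorem. Lemma \ref{l:cone} sharpens corollary I.1.9 of
\cite{CM4}. A gradient estimate of the same kind, and the
stability lemma that we use, appear in the work of Meeks, P\'erez
and Ros, \cite{MPR}. The contribution here is the core, the
retraction onto it, and the covering in step (2). For recent
results that assume a curvature bound, see \cite{AM} and
\cite{AMT}.

\vskip2mm
We write $B_r(x)$ for open Euclidean balls, $\cB_r(x)$ for
intrinsic balls, and $\Sigma_{x,r}$ for the component of
$B_r(x)\cap\Sigma$ that contains $x$. An omitted center is the
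origin. The hypothesis
$\cB_{2R}\subset\Sigma\setminus\partial\Sigma$ includes, as usual,
that smaller closed balls are compact. Compact disks are smooth up
to the boundary. The projection to the horizontal plane
$\{x_3=0\}$ is $\pi$, and $D_r$ is the disk of radius $r$ about
the origin in that plane. The \emph{slope} of a surface at a point
is $|\nabla u|$, where its tangent plane is the graph $x_3=u$.

If $\Sigma$ is a compact minimal disk and $\Sigma_{x,r}$ misses
$\partial\Sigma$, then for almost every $r'<r$ the closure of
$\Sigma_{x,r'}$ is a disk with boundary in $\partial B_{r'}(x)$.
This follows from Sard's theorem and the convex hull property, and
will be used without comment.

\section{Theorem \ref{t:main} and a weak chord arc bound}
\label{s:1}

The theorem will follow from the next proposition, which controls
one component of an extrinsic ball. Its proof occupies Sections
\ref{s:2} and \ref{s:3}.

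\begin{Pro} \label{p:weak}
There exists $C_a\geq 1$ so that if $\Sigma$ is a compact embedded
minimal disk and $\dist_\Sigma(x,\partial\Sigma)>C_a\,r$, then
$\Sigma_{x,r}\subset\cB_{C_a r}(x)$.
\end{Pro}

Other components are ruled out by the one-sided curvature
estimate, in the form of corollary 0.4 of \cite{CM4}:

\begin{Thm} \label{t:one} \cite{CM4}
There are $c>1$ and $\epsilon>0$ with the following property. Let
$\Sigma_1,\Sigma_2\subset B_{cr}$ be disjoint embedded minimal
surfaces that have boundary in $\partial B_{cr}$ and meet
$B_{\epsilon r}$. If $\Sigma_1$ is a disk, then $|A|\leq 1/r$ on
each component of $B_r\cap\Sigma_1$ that meets $B_{\epsilon r}$.
\end{Thm}

Set $\epsilon_0=\min\{\epsilon,1\}/(2c)$. For a point $x$ in a
compact embedded minimal disk $\Sigma$, we get
\begin{equation} \label{e:os}
   |A|\leq (\epsilon_0 r)^{-1}\quad\text{on }\cB_{\epsilon_0 r}(x)
\end{equation}
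in each of the following two situations.
\begin{enumerate}
\item[(O1)]
$\Sigma_{x,r}$ and another component of $B_r(x)\cap\Sigma$ both
miss $\partial\Sigma$, and the second one meets
$B_{\epsilon_0r}(x)$.
\item[(O2)]
$B_r(x)$ misses $\partial\Sigma$, and $\Sigma$ contains a compact
surface $G$ that meets $B_{\epsilon_0r}(x)$, has $\partial G$
outside $B_r(x)$, and satisfies $|A|\leq(\epsilon_0r)^{-1}$.
\end{enumerate}
For (O1), apply Theorem \ref{t:one} in a slightly smaller ball. In
(O2), $G\cap B_r(x)$ is a union of components of
$B_r(x)\cap\Sigma$, so either $\Sigma_{x,r}\subset G$ or (O1)
holds.

\begin{proof}
(of Theorem \ref{t:main}, assuming Proposition \ref{p:weak}).
Replace $\Sigma$ by a compact subdisk whose interior contains the
closure of $\cB_{3R/2}$. Choose $p\in\cB_{r_0}$ with
$|A|(p)>1/r_0$, and set $r=(|x|+r_0)/\epsilon_0$. It suffices to
show that $\dist_\Sigma(x,0)<4C_ar$. This is clear if
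$R\leq 4C_ar$, so assume that $R>4C_ar$.

Both $p$ and $x$ then have distance more than $2C_ar$ from
$\partial\Sigma$. By Proposition \ref{p:weak}, $\Sigma_{p,r}$ and
$\Sigma_{x,2r}$ miss $\partial\Sigma$. The latter contains the
component of $B_r(p)\cap\Sigma$ through $x$, and
$|x-p|<\epsilon_0r$. If that component were not $\Sigma_{p,r}$,
then (O1) would give $|A|(p)\leq 1/r_0$. Hence
$x\in\Sigma_{p,r}\subset\cB_{C_ar}(p)$, and
$\dist_\Sigma(x,0)<C_ar+r_0<4C_ar$.
\end{proof}

\section{Disks whose boundary is far away} \label{s:2}

In this section we prove Proposition \ref{p:weak} with an
extrinsic hypothesis in place of the intrinsic one.

\begin{Pro} \label{p:proper}
There exists $C_b\geq 1$ so that if $\Sigma$ is a compact embedded
minimal disk and $\Sigma_{x,C_br}$ misses $\partial\Sigma$, then
$\Sigma_{x,r}\subset\cB_{C_br}(x)$.
\end{Pro}

Suppose that this fails for arbitrarily large $C_b$. Scale so that
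$r=1$, and replace $\Sigma$ by the closure of $\Sigma_{x,r'}$ with
$r'$ just below $C_b$. This can only increase intrinsic distances.
If $|A|\leq 1/10$ on $\cB_2(x)$, then each geodesic of length $2$
from $x$ ends outside $B_1(x)$, and so
$\Sigma_{x,1}\subset\cB_2(x)$. Thus some point of $\cB_2(x)$ has
$|A|>1/10$. Moving it to the origin and scaling by $1/10$, we get
compact embedded minimal disks $\Sigma_j\ni 0$ and connected sets
$X_j\subset B_1\cap\Sigma_j$ with
\begin{equation} \label{e:setup}
   |A|(0)\geq 1\, ,\qquad
   \partial\Sigma_j\cap B_{j^3}=\emptyset\, ,\qquad
   \operatorname{diam}_{\Sigma_j}X_j\geq j\, .
\end{equation}
We keep this sequence for the rest of the section and show that
the diameters are in fact bounded.

\subsection{Horizontal sheets}

Let $\cP$ be the universal cover of the punctured plane. A
\emph{$2$-valued graph} over an annulus is a graph over the part
of $\cP$ that covers the annulus and has polar angle in
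$[-2\pi,2\pi]$. Our second input is theorem 0.2 of \cite{CM2} with
$N=2$:

\begin{Thm} \label{t:mv} \cite{CM2}
For each $\epsilon>0$ there are $C_1,C_2>0$ with the following
property. Let $0\in\Sigma\subset B_R$ be an embedded minimal disk
with $\partial\Sigma\subset\partial B_R$, and suppose that
$\max_{B_{r_0}\cap\Sigma}|A|\geq 2C_1/r_0$ for some $r_0<R$. After
a rotation, $\Sigma$ contains a $2$-valued graph over
$D_{R/C_2}\setminus D_{2r_0}$ that has gradient at most $\epsilon$
and lies in $\{|x_3|\leq\epsilon\,|\pi x|\}$.
\end{Thm}

Embeddedness allows us to use one rotation for all points at once.

\begin{Lem} \label{l:sheet}
The $\Sigma_j$ can be rotated so that, for each $\epsilon>0$,
there is a $K$ for which the following holds when $j$ is large. If
$p\in\overline{B_j}\cap\Sigma_j$ and $q\in\RR^3$ satisfy $q_3=p_3$
and
\[
   K/|A|(p)\leq|q-p|\leq j^2\, ,
\]
then $\Sigma_j$ contains a graph over the horizontal disk of
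radius $|q-p|/4$ about $q$, with gradient at most $\epsilon$ and
with $|x_3-p_3|\leq\epsilon\,|q-p|$.
\end{Lem}

\begin{proof}
Apply Theorem \ref{t:mv} at the origin with $\epsilon_j\to 0$ so
slowly that the annulus contains $D_{4j^2}\setminus D_{j^2/4}$.
Rotate so that the resulting graph $\Gamma$ lies over the
horizontal plane.

Given a small $\epsilon$, apply the theorem at $p$ with $R$ close
to $j^3/2$ and $r_0=2C_1/|A|(p)$, and set $K=16\,C_1$. For large
$j$ we get a $2$-valued graph $\Gamma'$ over an annulus centered
at $p$ in some plane $\Pi$. Its inner radius is at most $|q-p|/4$
and its outer radius is at least $4j^2$. It suffices to bound the
angle $\theta$ between $\Pi$ and the horizontal by an absolute
multiple of $\epsilon$.

Let $e$ be a horizontal unit vector parallel to $\Pi$. Take the
segment in $\Pi$ of length $j^2/2$ that is centered at $p+j^2e$
and orthogonal to $e$, and lift it to $\Gamma'$. The lift lies
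over the horizontal disk of radius $j^2/2$ about $j^2e$, and its
ends have heights $\pm(j^2/4)\sin\theta+O(\epsilon j^2)$. Over the
same disk, $\Gamma$ has a sheet of height $o(j^2)$. So either
$\theta=O(\epsilon)$, or the lift meets this sheet. In the second
case $\Gamma$ and $\Gamma'$ are tangent at the common point, since
$\Sigma_j$ is embedded, and $\theta\leq\epsilon+\epsilon_j$.
\end{proof}

These sheets force the whole disk to be flat near the horizontal
plane through $p$. It will matter that the slope is small even
compared with the opening $\delta$ of the region.

\begin{Lem} \label{l:cone}
There exists $\delta_0\in(0,1)$ so that, for each
$\delta\in(0,\delta_0]$, there is a $K\geq 1$ for which the
following holds when $j$ is large. If
$p,x\in\overline{B_j}\cap\Sigma_j$ satisfy
\[
   |x-p|\geq K/|A|(p)\quad\text{and}\quad
   |x_3-p_3|\leq\delta\,|x-p|\, ,
\]
then $|A|(x)\leq 1/|x-p|$ and the slope at $x$ is at most
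$\delta/10$.
\end{Lem}

\begin{proof}
Otherwise there are $\delta_k\to 0$ for which this fails for every
$K$ and arbitrarily large $j$. Let $K_k\geq 1$ be given by Lemma
\ref{l:sheet} for $\epsilon=\delta_k^2$. Take a counterexample
with $K=K_k/\delta_k$ and with $j\geq k$ so large that Lemma
\ref{l:sheet} applies. Translate and dilate so that $p=0$ and
$|x|=1$. The boundaries then go to infinity. For each horizontal
$q\neq 0$ and large $k$, the $k$-th surface contains the graph of
a function $g_k=O(\delta_k^2)$ over the disk of radius $|q|/4$
about $q$.

Consider points of these surfaces that converge to $q$. By (O2),
they have curvature bounds on intrinsic balls of radius comparable
to $|q|$. By Lemma \ref{l:close}, they lie on graphs $u_k\to 0$
over a disk of radius comparable to $|q|$. On this disk, $u_k-g_k$
does not change sign and satisfies a uniform Harnack inequality.

Start at $x$, where $|u_k|\leq\delta_k$, and repeat this along
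paths in the punctured plane. We obtain solutions $u_k$ of the
minimal surface equation on sets that exhaust $\cP$, with
$u_k=O(\delta_k)$ on compact sets. A subsequence of $u_k/\delta_k$
converges smoothly to a harmonic function $u$ on $\cP$.

Since $g_k/\delta_k\to 0$, each point has a neighborhood on which
$u$ does not change sign. By the strong maximum principle, $u$
does not change sign on $\cP$. But $\cP$ is conformally $\CC$, so
$u$ is constant. The first and second derivatives of $u_k$ at $x$
are therefore $o(\delta_k)$, and $x$ is not a counterexample.
\end{proof}

\subsection{The core}

Fix the constant $K$ that Lemma \ref{l:cone} gives for $\delta_0$,
and set
\[
   h(x)=x_3/\delta_0\, ,\qquad s(p)=K/|A|(p)\in(0,\infty]\, .
\]
In this subsection $j$ is large and all points lie in
$\overline{B_j}\cap\Sigma_j$. By Lemma \ref{l:cone}, if
\begin{equation} \label{e:out}
   |\pi x-\pi p|\geq|h(x)-h(p)|+s(p)\, ,
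\end{equation}
then the slope at $x$ is at most $\delta_0/10$ and
$s(x)\geq|x-p|$. Whether or not \eqref{e:out} holds, it follows
that
\begin{equation} \label{e:lip}
   |\pi x-\pi p|\leq|h(x)-h(p)|+s(p)+s(x)\, .
\end{equation}

For $t\in\RR$, define a scale $\sigma(t)>0$ and a center
$\alpha(t)=(\alpha_1(t),\alpha_2(t))$ by
\begin{equation} \label{e:sigma}
   \sigma(t)=\min_p\,\bigl(|t-h(p)|+s(p)\bigr)\, ,\qquad
   \alpha_i(t)=\min_p\,\bigl(p_i+|t-h(p)|+s(p)\bigr)\, .
\end{equation}
The second formula is modeled on McShane's Lipschitz extension,
\cite{Mc}. All three functions are $1$-Lipschitz, and taking $p=0$
gives $\sigma(t)\leq|t|+K$. For every $p$ we have
$|\alpha_i(t)-p_i|\leq|t-h(p)|+s(p)$. Here the upper bound for
$\alpha_i$ is the definition, and the lower bound follows from
\eqref{e:lip}. Hence
\begin{equation} \label{e:axis}
   |\alpha(t)-\pi p|\leq\sqrt 2\,\bigl(|t-h(p)|+s(p)\bigr)\, .
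\end{equation}
The \emph{core} of $\Sigma_j$ is the set $\cC=\{f\leq 0\}$, where
\[
   f(x)=|\pi x-\alpha(h(x))|-3\,\sigma(h(x))\, .
\]

\begin{Lem} \label{l:retract}
There exists $T$ so that, for all large $j$, there is a continuous
map $\Phi:B_1\cap\Sigma_j\to B_T\cap\cC$ with
$\dist_{\Sigma_j}(x,\Phi(x))\leq T$.
\end{Lem}

\begin{proof}
Suppose that $f(x)>-\sigma(h(x))/2$, and let $p$ realize
$\sigma(h(x))$. Since $5/2-\sqrt2>1$, \eqref{e:axis} implies
\eqref{e:out}. So the slope at $x$ is at most $\delta_0/10$.

On the open set of such points, let $V$ be the tangent vector
field whose horizontal part is the unit vector pointing from
$\pi x$ to $\alpha(h(x))$. It is locally Lipschitz, with
$|V|\leq 2$ and $|V(h)|\leq 1/10$. Along its flow, $f$ decreases
at a rate of at least
\[
   1-(\sqrt2+3)/10>1/2\, .
\]
By \eqref{e:axis} with $p=0$, the function $f$ is bounded above on
$B_1$ independently of $j$. Each point of $B_1\cap\Sigma_j$
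outside the core therefore flows to the core along a path of
bounded length. Let $\Phi(x)$ be the first point of the core on
this path, and let $\Phi(x)=x$ for $x\in\cC$. The rate of decrease
of $f$ makes the hitting time, and hence $\Phi$, continuous.
\end{proof}

\subsection{Sheets of the core stay apart}

The next lemma is the key to the covering. Two sheets that came
close in the core would produce a stable surface, and we will see
that there is no room for one.

\begin{Lem} \label{l:apart}
There exists $\eta>0$ so that the following holds for all large
$j$. If $x\in B_T\cap\cC$ and $y\in\Sigma_j$ satisfy
$|x-y|\leq\eta\,\sigma(h(x))$, then
$\dist_{\Sigma_j}(x,y)\leq\sigma(h(x))$.
\end{Lem}

\begin{proof}
Otherwise there are counterexamples $x_j,y_j$, along a
subsequence, with $\eta\to 0$. Translate and dilate so that
$x_j=0$ and $\sigma(0)=1$. The old value of $\sigma$ was at most
$T/\delta_0+K$, so the regions where the preceding estimates hold
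still exhaust $\RR^3$. Since $0\in\cC$, \eqref{e:axis} shows that
a point $p_j$ realizing $\sigma(0)$ satisfies
\begin{equation} \label{e:pj}
   |p_j|\leq 5\quad\text{and}\quad|A|(p_j)\geq 1\, .
\end{equation}

After passing to a diagonal subsequence, there is a closed set
$\cS$ such that $|A|$ is locally uniformly bounded off $\cS$,
while each $b\in\cS$ is a limit of points $b_j\in\Sigma_j$ with
$|A|(b_j)\to\infty$. Since $s(p)\geq 1-|h(p)|$, the set $\cS$
misses the slab $\{|h|<1\}$. By \eqref{e:lip}, it has at most one
point at each height.

The points $x_j$ and $y_j$ converge to $0$ and have intrinsic
distance more than one, so they lie on different sheets. Let
$L\ni 0$ be their double limit, as defined in Appendix
\ref{s:app}. It is stable and complete away from
$E=\cS\cap\overline L$.

\vskip1mm
\emph{The set $E$ is not empty.} If it were, then $L$ would be a
plane by Lemma \ref{l:stable}. The $\Sigma_j$ would contain
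arbitrarily large, almost flat disks through $0$. Then (O2) with
$r=6/\epsilon_0$ would give $|A|(p_j)\leq 1/6$, contradicting
\eqref{e:pj}.

\vskip1mm
\emph{The set $E$ has at most two points.} Let $b\in\cS$ and let
$\Pi$ be the horizontal plane through $b$. Lemma \ref{l:sheet},
applied at $b_j$, shows that near each of its points
$\Pi\setminus\{b\}$ is a limit of sheets of $\Sigma_j$. If $L$ met
$\Pi$, then Lemma \ref{l:close} and unique continuation would give
$L\subset\Pi$. This is impossible, since $0\notin\Pi$. So $L$ lies
strictly on one side of $\Pi$. The height of a point of $E$ is
therefore $\inf_L x_3$ or $\sup_L x_3$, which proves the claim.

Fix $b\in E$. After a reflection, we may assume that
$u=x_3-b_3$ is positive on $L$.

\vskip1mm
\emph{There are points $z_k\in L$ with $z_k\to b$ and}
\begin{equation} \label{e:steep}
   u(z_k)\geq\delta_0\,|z_k-b|/2\, .
\end{equation}
At a point $z\in L$ where this inequality fails, apply Lemma
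\ref{l:cone} with $p=b_j$ and $\delta=2u(z)/|z-b|$, and let
$j\to\infty$. The slope of $L$ at $z$ is at most
$u(z)/(5|z-b|)$.

Start at such a point, as close to $b$ as we like, and move in $L$
so that $\pi z$ goes straight towards $\pi b$. Write
$\varrho=|\pi z-\pi b|$. As long as the inequality fails, we have
\[
   |z-b|\leq 2\varrho\quad\text{and}\quad
   \left|\frac{d\log u}{d\log\varrho}\right|\leq\frac15\, .
\]
Thus the path stays near $b$, and it avoids $E$ and can be
continued while $\varrho>0$. Moreover, $u/\varrho$ would tend to
infinity as $\varrho\to 0$. So the path reaches a point where
\eqref{e:steep} holds.

\vskip1mm
\emph{The contradiction.} Move $b$ to the origin and dilate $L$ by
$1/d_k$, where $d_k=|z_k-b|$. The other point of $E$, if there is
one, goes to infinity. By \eqref{e:schoen}, a subsequence of these
surfaces, based at $z_k$, converges to a stable minimal surface
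$L'$ that is complete away from the origin. By Lemma
\ref{l:stable}, the closure of $L'$ is a plane. It lies in
$\{x_3\geq 0\}$, and by \eqref{e:steep} it contains a unit vector
of positive height. Hence $L'$ is an entire horizontal plane that
misses the origin.

Set $r=2d_k/\epsilon_0$ for one large $k$. Then $L$ contains an
almost flat graph through $z_k$ over a disk of radius $2r$, with
$|A|\leq 1/(4d_k)$. Since this graph is a smooth limit of graphs
in $\Sigma_j$, (O2) gives $|A|(b_j)\leq 1/(2d_k)$ for all large
$j$. This contradicts $|A|(b_j)\to\infty$.
\end{proof}

\subsection{The proof of Proposition \ref{p:proper}}

It remains to add up the scales. Below, $C$ denotes constants that
do not depend on $j$.

\begin{proof}
(of Proposition \ref{p:proper}).
Set $t_0=-T/\delta_0$, $\sigma_k=\sigma(t_k)$, and
$t_{k+1}=t_k+\sigma_k/2$. Stop at the first $m$ with
$t_m>T/\delta_0$. Since $\sigma(t)\leq|t|+K$, we have
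\begin{equation} \label{e:sum}
   \sum_{k<m}\sigma_k=2\,(t_m-t_0)\leq C\, .
\end{equation}
On $[t_k,t_{k+1}]$ we have
$\sigma_k/2\leq\sigma\leq 3\sigma_k/2$. The part of $B_T\cap\cC$
where $t_k\leq h\leq t_{k+1}$ therefore lies in a Euclidean ball
of radius $6\sigma_k$. Divide this part into at most
$C\eta^{-3}$ sets of Euclidean diameter at most
$\eta\,\sigma_k/2$. By Lemma \ref{l:apart}, each has intrinsic
diameter at most $3\sigma_k/2$.

By \eqref{e:sum}, we have covered $B_T\cap\cC$ by finitely many
sets whose intrinsic diameters sum to at most $C\eta^{-3}$. The
set $\Phi(X_j)$ is connected, so its intrinsic diameter is at most
this sum. Lemma \ref{l:retract} now gives
\[
   \operatorname{diam}_{\Sigma_j}X_j\leq 2T+C\eta^{-3}\, ,
\]
which contradicts \eqref{e:setup} for large $j$.
\end{proof}

\section{The proof of Proposition \ref{p:weak}} \label{s:3}

For an interior point $x$ of a compact embedded minimal disk
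$\Sigma$, set
\[
   \rho(x)=\sup\,\{r\mid\Sigma_{x,r}\cap\partial\Sigma=\emptyset\}
   \, ,\qquad
   M(\Sigma)=\sup_x\frac{\dist_\Sigma(x,\partial\Sigma)}{\rho(x)}
   \, .
\]
The number $M(\Sigma)$ is finite. Indeed, $\rho(x)$ is at least
the Euclidean distance from $x$ to $\partial\Sigma$, and the two
distances are comparable on a fixed compact embedded surface.

\begin{proof}
(of Proposition \ref{p:weak}).
It suffices to find a bound $M(\Sigma)\leq M$ for all $\Sigma$,
since Proposition \ref{p:proper} then gives the result with
$C_a=M\,C_b$.

Suppose that $M_j=M(\Sigma_j)\to\infty$. Choose $x_j$ where the
ratio exceeds $M_j/2$, and scale so that $\rho(x_j)=1$. Then
$N_j=\dist_{\Sigma_j}(x_j,\partial\Sigma_j)>M_j/2$, and
\begin{equation} \label{e:rho}
   \rho\geq\frac{N_j}{2M_j}>\frac14\quad\text{on }\cB_{N_j/2}(x_j)
   \, .
\end{equation}
Since $\rho(x_j)=1$, some path $\gamma_j$ in
$B_2(x_j)\cap\Sigma_j$ joins $x_j$ to $\partial\Sigma_j$. For each
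integer $k$ with $1\leq k\leq\sqrt{N_j}/4$, pick a point of
$\gamma_j$ at intrinsic distance $k\sqrt{N_j}$ from $x_j$. All of
these points lie in $B_2(x_j)$, so two of them, $z_j$ and $z_j'$,
satisfy
\[
   |z_j-z_j'|\to 0\quad\text{and}\quad
   \dist_{\Sigma_j}(z_j,z_j')\to\infty\, .
\]
Translate so that $z_j=0$.

Set $r=1/(8C_b)$. Let $w_j$ and $w_j'$ be any points at bounded
intrinsic distance from $z_j$ and $z_j'$, respectively, with
$|w_j-w_j'|\to 0$. By \eqref{e:rho} and Proposition
\ref{p:proper}, the component of $B_r(w_j)\cap\Sigma_j$ through
$w_j$ lies in $\cB_{1/8}(w_j)$. For large $j$ it therefore does
not contain $w_j'$. The component through $w_j'$ lies in
$B_{2r}(w_j')$, so it also misses $\partial\Sigma_j$ by
\eqref{e:rho}. Hence (O1) gives \eqref{e:os} about $w_j$ and, by
symmetry, about $w_j'$.

The curvature bounds thus persist, on a fixed scale, as the two
sheets through $z_j$ and $z_j'$ are continued. Their double limit
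is complete and stable, so it is a plane by Lemma \ref{l:stable}.
In particular, $|A|\to 0$ uniformly on $\cB_5(z_j)$. For large
$j$, every point of $\partial\cB_5(z_j)$ then has Euclidean
distance more than $4$ from $z_j$. But $\gamma_j$ passes through
$z_j$, crosses $\partial\cB_5(z_j)$, and lies in a ball of radius
$2$. This contradiction completes the proof.
\end{proof}

\appendix

\section{Close sheets and stability} \label{s:app}

We collect here the standard facts used above; for the first,
compare section 2 of \cite{CM2}.

\begin{Lem} \label{l:close}
Let $\Sigma_j$ be compact embedded minimal surfaces. Suppose that
$x_j,y_j\in\Sigma_j$ converge to the same point, and that
$\cB_\tau(x_j)$ and $\cB_\tau(y_j)$ miss $\partial\Sigma_j$ and
have $|A|\leq 1/\tau$. Along a subsequence, neighborhoods of $x_j$
and $y_j$ are graphs of functions $u_j$ and $v_j$ over one planar
disk, whose radius is an absolute multiple of $\tau$, and they
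converge smoothly to the same minimal graph. Either
$u_j\equiv v_j$, or $|u_j-v_j|$ is positive and satisfies a
Harnack inequality with a constant independent of $j$.
\end{Lem}

\begin{proof}
The curvature bound and elliptic estimates give two limit graphs
through the common point. If they were different near that point,
they would cross transversally nearby. The crossing would persist
in $\Sigma_j$, contrary to embeddedness. So the limits agree. The
set where $u_j=v_j$ is closed, and it is open because $\Sigma_j$
is embedded. Finally, $u_j-v_j$ solves a linear uniformly elliptic
equation, so the Harnack inequality holds after shrinking the
disk; see \cite{GT}.
\end{proof}

Suppose that the two sheets are different. The lemma can be
applied again at any point of the limit where the curvature bounds
persist, and the sheets stay different because consecutive graphs
overlap. Continuing along all paths and taking a diagonal
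subsequence gives a simply connected immersed minimal surface $L$,
which we call the \emph{double limit}. Each compact piece of $L$
is a smooth limit of two sheets of $\Sigma_j$.

Normalize the distance between the sheets to be one at the base
point. By the Harnack inequality, a subsequence converges to a
positive solution of $\Delta w+|A|^2w=0$ on $L$. Hence $L$ is
stable, \cite{FS}.

If the curvature bounds persist locally uniformly off a closed set
$\cS$, possibly empty, we continue $L$ in $\RR^3\setminus\cS$. It
is then \emph{complete away from $\cS$}: each divergent path of
finite length converges to a point of $\cS$.

Schoen's estimate, \cite{Sc}, says that a two-sided stable minimal
surface in $\RR^3$ has $|A|\leq C/r$ at the center of any
relatively compact intrinsic ball of radius $r$ in its interior.
For a surface that is complete away from a set $E$, this gives
\begin{equation} \label{e:schoen}
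   |A|(z)\leq C/\dist_{\RR^3}(z,E)\, .
\end{equation}

The last fact is the stability lemma in section 3 of \cite{MPR},
found independently by Colding and Minicozzi. It follows in a few
lines from \cite{FS}, applied to the induced metric divided by
$|x|^2$, and does not use the theory of embedded disks.

\begin{Lem} \label{l:stable} \cite{FS}, \cite{MPR}
Let $L$ be a connected, two-sided, stable immersed minimal surface
in $\RR^3$. If $L$ is complete, or lies in $\RR^3\setminus\{0\}$
and is complete away from the origin, then its closure is a plane.
\end{Lem}

\begin{thebibliography}{MeRo}

\bibitem[AM]{AM}
S. Aryan and A.D. McWeeney, On the Calabi--Yau conjectures for
minimal hypersurfaces in higher dimensions, arXiv:2602.16048.

\bibitem[AMT]{AMT}
S. Aryan, A.D. McWeeney and G. Tinaglia, Calabi--Yau conjecture
for minimal hypersurfaces in $\RR^4$ with bounded geometry,
arXiv:2608.04364.

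\bibitem[Ca]{Ca}
E. Calabi, Problems in differential geometry, Proceedings of the
United States--Japan Seminar in Differential Geometry (Kyoto,
1965), Nippon Hyoronsha, Tokyo, 1966, 170.

\bibitem[CM1]{CM1}
T.H. Colding and W.P. Minicozzi II, The space of embedded minimal
surfaces of fixed genus in a $3$-manifold I; Estimates off the
axis for disks, Ann. of Math. 160 (2004), 27--68.

\bibitem[CM2]{CM2}
\bysame, The space of embedded minimal surfaces of fixed genus in
a $3$-manifold II; Multi-valued graphs in disks, Ann. of Math. 160
(2004), 69--92.

\bibitem[CM3]{CM3}
\bysame, The space of embedded minimal surfaces of fixed genus in
a $3$-manifold III; Planar domains, Ann. of Math. 160 (2004),
523--572.

\bibitem[CM4]{CM4}
\bysame, The space of embedded minimal surfaces of fixed genus in
a $3$-manifold IV; Locally simply connected, Ann. of Math. 160
(2004), 573--615.

\bibitem[CM5]{CY}
\bysame, The Calabi--Yau conjectures for embedded surfaces, Ann.
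of Math. 167 (2008), 211--243.

\bibitem[FS]{FS}
D. Fischer-Colbrie and R. Schoen, The structure of complete stable
minimal surfaces in $3$-manifolds of non-negative scalar
curvature, Comm. Pure Appl. Math. 33 (1980), 199--211.

\bibitem[GT]{GT}
D. Gilbarg and N. Trudinger, Elliptic partial differential
equations of second order, 2nd ed., Springer, Berlin, 1983.

\bibitem[JXa]{JXa}
L. Jorge and F. Xavier, A complete minimal surface in $\RR^3$
between two parallel planes, Ann. of Math. 112 (1980), 203--206.

\bibitem[Mc]{Mc}
E.J. McShane, Extension of range of functions, Bull. Amer. Math.
Soc. 40 (1934), 837--842.

\bibitem[MPR]{MPR}
W.H. Meeks III, J. P\'erez and A. Ros, Local removable singularity
theorems for minimal laminations, J. Differential Geom. 103
(2016), 319--362.

\bibitem[MeRo]{MeRo}
W.H. Meeks III and H. Rosenberg, The minimal lamination closure
theorem, Duke Math. J. 133 (2006), 467--497.

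\bibitem[MeT1]{MeT1}
W.H. Meeks III and G. Tinaglia, Chord arc properties for constant
mean curvature disks, arXiv:1408.5578.

\bibitem[MeT2]{MeT2}
\bysame, Limit lamination theorem for $H$-disks, arXiv:1510.05155.

\bibitem[Na]{Na}
N. Nadirashvili, Hadamard's and Calabi--Yau's conjectures on
negatively curved and minimal surfaces, Invent. Math. 126 (1996),
457--465.

\bibitem[Sc]{Sc}
R. Schoen, Estimates for stable minimal surfaces in three
dimensional manifolds, Seminar on minimal submanifolds, Ann. of
Math. Studies 103, Princeton University Press, 1983, 111--126.

\end{thebibliography}

\end{document}
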